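\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}{\mathsf{t}}
\newcommand{\bop}{\mathrm{bop}}
\newcommand{\mop}{\mathrm{mop}}
\DeclareMathOperator{\Hom}{Hom}
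\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SkAlg}{SkAlg}
\DeclareMathOperator{\id}{id}

\title{Generic invertibility of parabolic defects\\ for all parabolic subgroups and all $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the generic part of the composite $\D_P^\vee\boxtimes_G\D_Q$ of parabolic defects, for any two parabolic subgroups of a reductive group, over any field and at any $q$, including roots of unity. It is invertible exactly when $Q$ is conjugate to the opposite of $P$. In that case it is a Weyl defect between the two Levi theories, and it is obtained by inverting a single skein.

This extends a theorem of Brown, G\'omez Garc\'ia, Jordan and Vancraeynest for Borel subgroups at generic $q$, and strengthens their equivalence of categories to an equivalence of defects.
\end{abstract}

\tableofcontents

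\section{Introduction}

A parabolic subgroup $P$ of a reductive group $G$ links $G$ to a Levi quotient $L$ through the correspondence $L\twoheadleftarrow P\hookrightarrow G$. In skein theory this correspondence becomes a codimension-1 defect $\D_P$ between the $G$- and $L$-theories. For a Borel subgroup $B$, this defect and its \emph{redecoration} $\widetilde{\D}_B$ were introduced in \cite{JLSS,BJ}. Two-block parabolics of $\mathrm{GL}_n$ and their HOMFLY analogues are studied in \cite{GG}. It is natural to ask how far such a defect can be undone by a dual one.

Brown, G\'omez Garc\'ia, Jordan and Vancraeynest answered this for $P=B$ and generic $q$ \cite[Thm.~3.5]{BGJV}. The category $\widetilde{\D}_B^\vee\boxtimes_G\widetilde{\D}_B$ is the co-completed skein category of a digon. They show that after inverting a skein $A_\rho$ it becomes the category of a digon carrying the Weyl defect $\T_{w_0}$, and they identify the internal skein algebras. Their proof uses the Peter--Weyl theorem and semisimplicity of $\Rep_qG$. They anticipate an extension to pairs of parabolics with a common Levi subgroup, and leave it open \cite[Rem.~4.7]{BGJV}.

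We treat every pair of parabolics, at every $q$. For a set $I$ of simple roots, let $P_I$ and $L_I$ be the standard parabolic and Levi subgroups, let $w_I$ be the longest element of the Weyl group of $L_I$, and put $I^*=-w_0(I)$. Thus $P_{I^*}$ is conjugate to the opposite of $P_I$. For $C\subseteq I$, write $\D^+_{I,C}$ for the defect of the standard parabolic of $L_I$ with Levi $L_C$, and $\D^-_{C,I}$ for that of the opposite parabolic. An \emph{open restriction} is an exact morphism of defects with fully faithful right adjoint.

\begin{theorem*}[Thm.~\ref{thm:main}]
Let the ground field and $q$ be arbitrary. Let $\X$ be $\D_{P_I}^\vee\boxtimes_G\D_{P_J}$ or $\widetilde{\D}_{P_I}^\vee\boxtimes_G\widetilde{\D}_{P_J}$, and put $C=I^*\cap J$.
\begin{enumerate}
\item The smallest non-zero open restriction of $\X$ is $\T_{w_Iw_0}\boxtimes_{I^*}\D^+_{I^*,C}\boxtimes_C\D^-_{C,J}$.
\item $\X$ has a non-zero invertible open restriction if and only if $J=I^*$. It is then unique, and is the Weyl defect $\T_{w_Iw_0}$.
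\item If $J=I^*$, then $\T_{w_Iw_0}\simeq\X[A_\lambda^{-1}]$ for a single skein $A_\lambda$, and the internal skein algebra of $\T_{w_Iw_0}$ is the localisation of that of $\X$ at $A_\lambda$.
\end{enumerate}
\end{theorem*}

The theorem of \cite{BGJV} is part 3 for $I=J=\varnothing$ and generic $q$. Even there we obtain more, since our equivalence respects tensor products and half-braidings and the open subcategory is shown to be the only possible one. Part 2 determines which pairs with a common Levi subgroup satisfy generic invertibility: those which are opposite up to conjugacy, and no others. In particular, $\D_P^\vee$ need not be generically inverse to $\D_P$. By excision the result passes to decorated surfaces (Corollary~\ref{cor:surfaces}).

\paragraph{Composition of parabolic defects.}
We deduce the theorem from a composition law (Theorem~\ref{thm:law}) for a family of defects $\D(I,C,J)$ between Levi subgroups, indexed by $C\subseteq I\cap J$. It gives an open restriction
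\[
\D(I,C,H)\boxtimes_H\D(H,C',J)\longrightarrow\D(I,C\cap C',J).
\]
The proof models the left side by equivariant modules over a quantum coordinate algebra and takes the fibre at the identity. The triangular decomposition takes the place of semisimplicity.

At $q=1$, part 1 describes the open double coset in $P\backslash G/Q$. It resembles the open term of a Mackey formula; see \cite{BH} for such formulas for constructible sheaves and D-modules. Quantum big cells and Ore localisation at extremal minors are well studied \cite{Jos,Sko,Tan}, and we prove the version we need. Lemma~\ref{lem:open-redec} is a form of the Proj description of quantum flag varieties \cite{BK,JLSS}. The skein $A_\lambda$, the Weyl defects for $T$ and the use of the half-twist in this problem come from \cite{BGJV}.

Two limits should be noted. We do not describe the closed complement of the generic part. Also, ``invertible'' means invertible up to equivalence of central algebras (Definition~\ref{def:open}); the negative half of part 2 is not claimed for the weaker notion of invertibility up to Morita equivalence.

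\subsection{Organisation of the paper}
Section~\ref{sec:defects} constructs the defects $\D(I,C,J)$. Section~\ref{sec:weyl} computes duals of parabolic defects, builds the junction with the Weyl defect, and states the results. Section~\ref{sec:proof} contains their proofs and the extension to surfaces.

\section{Defects between Levi subgroups}\label{sec:defects}

\subsection{Codimension-1 defects: a review}

We work with presentable linear categories over a field $\kk$, co-continuous functors, and the Deligne--Kelly product $\boxtimes$. For braided $\A,\B$, an \emph{$(\A,\B)$-central algebra}, or \emph{defect}, is a tensor category $\D$ with a braided functor $\A\boxtimes\B^{\bop}\to Z(\D)$ \cite{BJS}. A morphism of defects is a tensor functor compatible with these functors and their half-braidings.

Defects compose by the balanced product $\D_1\boxtimes_\B\D_2$. The two action functors $\D_1\boxtimes\B\boxtimes\D_2\to\D_1\boxtimes\D_2$ are monoidal by means of the half-braidings. A tensor functor out of $\D_1\boxtimes_\B\D_2$ is a tensor functor out of $\D_1\boxtimes\D_2$ with a monoidal balancing.

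The \emph{dual} $\D^\vee$ is $\D^{\mop}$ with inverse half-braidings. Its central functor is that of $\D$, with tensor structure $y\otimes x\to x\otimes y$ given by $\beta_{x,y}^{-1}$, where $\beta$ is the braiding of $\A\boxtimes\B^{\bop}$ \cite[\S2.1]{BGJV}.

\begin{definition}\label{def:open}
An \textbf{open restriction} is a morphism of defects $\Phi$, between Grothendieck categories, which is exact and has a fully faithful right adjoint $\Phi_*$. A defect $\D$ is \textbf{invertible} if $\D\boxtimes_\B\D'\simeq\A$ and $\D'\boxtimes_\A\D\simeq\B$ as defects, for some $\D'$.
\end{definition}

The target of an open restriction is the Serre quotient by $\ker\Phi$, which is a two-sided tensor ideal. Smaller open restrictions are those with larger kernel.

\begin{lemma}\label{lem:invertible}
If $\D$ is invertible, then $\A\to\D$ and $\B\to\D$ are equivalences.
\end{lemma}
\begin{proof}
As $\D$ is an invertible bimodule category, $V\mapsto V\otimes-$ is an equivalence from $\A$ to the category of right $\B$-module endofunctors of $\D$. It factors through the functor $X\mapsto X\otimes-$ on $\D$, which therefore has a right inverse. Evaluation at $\one$ is a left inverse. So both factors are equivalences. The case of $\B$ is symmetric.
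\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\Phi:\X\to\D$ be an exact co-continuous functor of Grothendieck categories. Suppose that every object of $\D$ is a quotient of some $\Phi M$, and that every subobject of $\Phi M$ is $\Phi M'$ for some $M'\subseteq M$. Then $\Phi_*$ is fully faithful.
\end{lemma}
\begin{proof}
The kernel is localising, so it suffices to show that $\X/\ker\Phi\to\D$ is an equivalence. This functor is faithful and conservative, and the hypotheses make it essentially surjective. The graph of a map $\Phi M_1\to\Phi M_2$ is $\Phi M'$ for some $M'\subseteq M_1\oplus M_2$. Then $M'\to M_1$ is invertible in $\X/\ker\Phi$, which proves fullness.
\end{proof}

\subsection{The algebraic data}

Let $G$ be connected reductive, with character lattice $\Lambda$ and simple roots $\alpha_i$, $i\in\Pi$. Fix a Weyl-invariant symmetric form $\Lambda\times\Lambda\to\frac1N\mathbb Z$ with $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$, and \emph{any} element $q^{1/2N}\in\kk^\times$. Write $\mu_i=\langle\mu,\alpha_i^\vee\rangle$. For $I\subseteq\Pi$, let $U_I^+$ and $U_I^-$ be Lusztig's divided power algebras over $\kk$, generated by the $E_i^{(n)}$, respectively $F_i^{(n)}$, with $i\in I$. The operator $K_i$ acts in weight $\mu$ by $q^{(\alpha_i,\mu)}$, and
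\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]

\begin{definition}
Let $C\subseteq I\cap J$. An object of $\boldsymbol{\D(I,C,J)}$ is a $\Lambda$-graded vector space with graded actions of $U_I^+$ and $U_J^-$, which is a union of finite-dimensional subobjects. The operators $E_i^{(a)}$ and $F_j^{(b)}$ are required to commute, except when $i=j\in C$; in that case they satisfy the usual relations of quantum $\mathfrak{sl}_2$ \cite[\S31.1]{Lus}.
\end{definition}

This is a tensor category. It is the category of comodules over its Hopf algebra of matrix coefficients. We put
\[
\LL_I=\D(I,I,I)=\Rep_qL_I,\qquad \D^+_{I,C}=\D(I,C,C),\qquad \D^-_{C,J}=\D(C,C,J),\qquad \D_{P_I}=\D^+_{\Pi,I},
\]
and write $\boxtimes_I$ for the product over $\LL_I$, or $\boxtimes_G$ if $I=\Pi$. For $C=I\cap J$ we get representations of a quantum seaweed subgroup, in the terminology of \cite{DK}.

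Let $\UU(I,C,J)$ be the algebra presented by the operators above together with weight idempotents $1_\mu$. We use Sweedler notation for its coproduct; only finitely many terms act on a given vector. We take the following facts from \cite[Ch.~23, 24, 31, 32]{Lus}. They hold over any field and at any $q$.
\begin{itemize}
\item Multiplication gives $\UU(H,H,H)=\bigoplus_\mu U_H^+\otimes1_\mu\otimes U_H^-$.
\item For dominant $\mu$ there are finite-dimensional Weyl modules in $\LL_I$,
\[
W^+_{I,\mu}=U_I^-\Big/\sum_{i\in I,\,n>\mu_i}U_I^-F_i^{(n)},\qquad W^-_{I,\mu}=U_I^+\Big/\sum_{i\in I,\,n>\mu_i}U_I^+E_i^{(n)} .
\]
They are generated by a highest weight vector $\eta$ of weight $\mu$ and a lowest weight vector $\xi$ of weight $-\mu$, respectively. Thus $W^+_{I,\mu}=U_I^-\eta\subseteq W^+_{\Pi,\mu}$ and $W^-_{I,\mu}=U_I^+\xi\subseteq W^-_{\Pi,\mu}$.
\item $\LL_H$ is braided by $\mathrm{flip}\circ R_H$, where $R_H=\kappa\sum_{\nu\in\mathbb NH}\Theta_\nu$. Here $\kappa$ acts in weight $(\mu,\mu')$ by $q^{(\mu,\mu')}$, and $\Theta_\nu\in U^-_{-\nu}\otimes U^+_\nu$ does not depend on $H$, with $\Theta_0=1$.
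\end{itemize}

For the rest of the paper we use the notation
\begin{equation}\label{eq:triple}
\D_1=\D(I,C,H),\qquad\D_2=\D(H,C',J),\qquad\D_0=\D(I,C\cap C',J).
\end{equation}
There are tensor functors $\D_1\to\D_0\leftarrow\D_2$, written $X\mapsto X^\circ$. For $X\in\D_1$, keep all the $E_i$, keep $F_j$ for $j\in C'$, and let the other $F_j^{(n)}$ act by zero. For $Y\in\D_2$, keep all the $F_j$, keep $E_i$ for $i\in C$, and let the other $E_i^{(n)}$ act by zero. Special cases are the functors $\LL_I\to\D(I,C,J)\leftarrow\LL_J$.

The next lemma adapts the argument of \cite[\S23.3]{Lus}.

\begin{lemma}\label{lem:generation}
Let $\mu,\mu'$ be dominant, and let $m\in X\in\D(I,C,J)$ have weight $\mu'-\mu$. Suppose $E_i^{(n)}m=0$ for $n>\mu_i$ and $F_j^{(n)}m=0$ for $n>\mu'_j$. Then there is a morphism $(W^-_{I,\mu})^\circ\otimes(W^+_{J,\mu'})^\circ\to X$ sending $\xi\otimes\eta$ to $m$.

Hence these tensor products generate $\D(I,C,J)$. If $C=I\cap J$ and $I,J\subseteq H$, every finite-dimensional object is a subquotient of the restriction of an object of $\LL_H$.
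\end{lemma}
\begin{proof}
Let $Q$ be the universal $\UU(I,C,J)$-module generated by a vector $m_0$ with these properties. It is spanned by the vectors $xym_0$ with $x\in U_I^+$, $y\in U_J^-$. Filter it by the sum of the heights of $x$ and $y$. Since $xy$ and $yx$ agree modulo lower terms, $\operatorname{gr}Q$ is a quotient of the vector space $W^-_{I,\mu}\otimes W^+_{J,\mu'}$.

The vector $\xi\otimes\eta$ satisfies the relations of $m_0$. It generates the tensor product, by induction on height: we have $y(\xi\otimes\eta)=\xi\otimes y\eta$, and $x(\xi\otimes v)=x\xi\otimes v$ modulo terms of lower height in the first factor. Comparing dimensions, $Q$ is the tensor product.

Every weight vector satisfies the hypothesis for suitable large $\mu,\mu'$. Finally, if $C=I\cap J$, the two factors are subobjects of the restrictions of $W^-_{H,\mu}$ and $W^+_{H,\mu'}$.
\end{proof}

\begin{lemma}\label{lem:crossing}
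For $X\in\D_1$ and $Y\in\D_2$, let $c_{X,Y}=\mathrm{flip}\circ R_H$, computed from the actions of $U_H^-$ on $X$ and $U_H^+$ on $Y$. This is a natural isomorphism $X^\circ\otimes Y^\circ\to Y^\circ\otimes X^\circ$ in $\D_0$, and it satisfies both hexagon identities.
\end{lemma}
\begin{proof}
It is invertible because $\sum\Theta_\nu$ is locally unipotent. The hexagons involve only the actions of $U_H^-$ and $U_H^+$. By the last part of Lemma~\ref{lem:generation} they follow from the hexagons in $\LL_H$.

For $i\in C$, commutation with $E_i^{(n)}$ involves only the restrictions of $X$ to $\D(\{i\},\{i\},H)$ and of $Y$ to $\D(H,\varnothing,\varnothing)$. It follows in the same way. For $i\in I\setminus C$, the element $E_i^{(n)}$ acts on $X^\circ\otimes Y^\circ$ as $E_i^{(n)}\otimes1$. This commutes with each $\Theta_\nu$, and $\kappa(E_i^{(n)}\otimes1)=(E_i^{(n)}\otimes K_i^n)\kappa$. After the flip, this is the action on $Y^\circ\otimes X^\circ$. The $F_j^{(n)}$ are treated symmetrically.
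\end{proof}

In particular, $\D(I,C,J)$ is an $(\LL_I,\LL_J)$-central algebra: $V\in\LL_I$ has half-braiding $c_{V,-}$, and $W\in\LL_J$ has half-braiding $c_{-,W}^{-1}$. These two central functors centralise each other, since $c_{V,W^\circ}$ and $c_{V^\circ,W}$ are both $\mathrm{flip}\circ R_C$. For $\D_{P_\varnothing}$ this is the Borel defect of \cite{JLSS,BJ}.

\subsection{Redecoration}

Let $\D=\D(I,C,J)$, and let $\mathfrak A$ be the internal endomorphism algebra of $\one\in\D$ in $\LL_I\boxtimes\LL_J^{\bop}$. This algebra is commutative. As in \cite{BJ,BGJV}, the \emph{redecorated defect} $\widetilde\D$ is the category of $\mathfrak A$-modules in $\LL_I\boxtimes\LL_J^{\bop}$. There is a morphism of defects $\Psi:\widetilde\D\to\D$.

Call the free modules on finite-dimensional objects, and their images in $\D$, \emph{bulk objects}. They generate $\widetilde\D$, they are compact and dualisable, and $\Psi$ is fully faithful on them by adjunction. The construction depends only on the central functor. It commutes with equivalences of defects, with changing the bulk categories by braided equivalences, and with duals.

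\section{Weyl and parabolic defects}\label{sec:weyl}

\begin{definition}
Suppose $w$ maps the simple roots in $J$ onto those in $I$. Relabelling weights and generators by $w$ is a braided equivalence $w_*:\LL_J\to\LL_I$. The \textbf{Weyl defect} $\T_w$ is $\LL_I$, made $(\LL_I,\LL_J)$-central by $V\boxtimes W\mapsto V\otimes w_*W$. It is invertible, with inverse $\T_{w^{-1}}$.
\end{definition}

\subsection{The dual of a parabolic defect}

For $i\in I$, define $i'$ by $\alpha_{i'}=-w_I\alpha_i$. Let $\theta_I$ be the algebra involution of $\UU(I,I,I)$ with
\[
E_i^{(n)}\mapsto(-1)^nF_{i'}^{(n)},\qquad F_i^{(n)}\mapsto(-1)^nE_{i'}^{(n)},\qquad1_\mu\mapsto1_{w_I\mu}.
\]
It reverses the coproduct. The \emph{half-twist} $\tw_I$ is Lusztig's operator $T_{w_I}$ followed by the operator acting in weight $\mu$ by $q^{(\mu,\mu)/2+(\mu,\rho_I)}$. It is a natural invertible operator on objects of $\LL_I$, and
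\begin{equation}\label{eq:halftwist}
\tw_Iu=\theta_I(u)\tw_I,\qquad\Delta(\tw_I)=(\tw_I\otimes\tw_I)R_I=(R_I)_{21}(\tw_I\otimes\tw_I).
\end{equation}
This is due to Kirillov--Reshetikhin and Levendorskii--Soibelman; see \cite{KT,ST}, where the opposite coproduct is used. It is stated there for simple Lie algebras and generic $q$. Both sides factor over simple components and the centre. Since $\tw_I$ preserves the integral forms of tensor products of Weyl modules, the identities specialise, and by Lemma~\ref{lem:generation} they hold on all of $\LL_I$.

\begin{proposition}\label{prop:dual}
There are equivalences of defects $\D_{P_I}^\vee\simeq\T_{w_Iw_0}\boxtimes_{I^*}\D^-_{I^*,\Pi}$ and $\widetilde\D_{P_I}^\vee\simeq\T_{w_Iw_0}\boxtimes_{I^*}\widetilde\D^-_{I^*,\Pi}$.
\end{proposition}
\begin{proof}
Write $\theta=\theta_\Pi$, and let $X^\theta$ be $X$ with $u$ acting as $\theta(u)$. Then $X\mapsto X^\theta$ is an equivalence $\D_{P_I}^{\mop}\to\D^-_{I^*,\Pi}$, with tensor structure the flip $X^\theta\otimes Y^\theta\to(Y\otimes X)^\theta$. By \eqref{eq:halftwist}, $(\theta\otimes\theta)R_\Pi=(R_\Pi)_{21}$, so this equivalence carries $c_{Y,X}$ to $c_{X^\theta,Y^\theta}$.

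The half-braidings of $W\in\LL_I$ and $V\in\LL_\Pi$ in $\D_{P_I}^\vee$ are $c_{X,W}$ and $c_{V,X}^{-1}$. They become $c_{W^\theta,X^\theta}$ and $c_{X^\theta,V^\theta}^{-1}$. So $\D_{P_I}^\vee$ is $\D^-_{I^*,\Pi}$ with its central structure precomposed by the functors $V\mapsto V^\theta$ and $W\mapsto W^\theta$. By the definition of the dual, their tensor structures are
\[
c_{V,V'}^{-1}\circ\mathrm{flip}=R_\Pi^{-1},\qquad c_{W',W}\circ\mathrm{flip}=(R_I)_{21}.
\]
By \eqref{eq:halftwist}, $\tw_\Pi^{-1}$ is a monoidal isomorphism from the identity to the first functor. Likewise, $\tw_I$ is a monoidal isomorphism to the second from the strict tensor functor which twists the action by $\theta_I\theta$. That functor is $(w_0w_I)_*:\LL_I\to\LL_{I^*}$. This gives the first equivalence, and redecoration gives the second.
\end{proof}

\subsection{The junction between Weyl and parabolic defects}

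\begin{proposition}\label{prop:junction}
In the notation \eqref{eq:triple}, there is a morphism of defects
\[
\Phi:\D_1\boxtimes_H\D_2\to\D_0,\qquad X\boxtimes Y\mapsto X^\circ\otimes Y^\circ .
\]
\end{proposition}
\begin{proof}
The two functors $\LL_H\to\D_0$ through $\D_1$ and $\D_2$ coincide, so the identity is a balancing. We omit $\circ$ from the notation. Take as tensor structure
\[
\id\otimes c_{X',Y}^{-1}\otimes\id:\ X\otimes Y\otimes X'\otimes Y'\to X\otimes X'\otimes Y\otimes Y' .
\]
It is associative by the hexagons.

To see that the balancing is monoidal, let $V,V'\in\LL_H$ and compare the two resulting maps $XVYX'V'Y'\to XX'VV'YY'$. By the hexagons, both consist of $c^{-1}_{X',Y}$ followed by the commuting maps $c^{-1}_{X',V}$ and $c^{-1}_{V',Y}$.

Finally, the half-braiding of $V\in\LL_I$ with $X\boxtimes Y$ is $c_{V,X}\boxtimes\id$. Under $\Phi$ it becomes $c_{V,X}$ followed by $c_{V^\circ,Y}$. The latter is $\mathrm{flip}\circ R_C=c_{V,Y^\circ}$, so the composite is $c_{V,X^\circ\otimes Y^\circ}$, as required. The case of $\LL_J$ is symmetric.
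\end{proof}

We also write $\Phi$ for the composite $\widetilde\D_1\boxtimes_H\widetilde\D_2\to\D_1\boxtimes_H\D_2\to\D_0$. A morphism of defects makes its target a centred bimodule, pointed by $\one$. So $\Phi$ defines a codimension-2 defect in the sense of \cite{BGJV}, at which two walls merge into one. Combined with Proposition~\ref{prop:dual}, it gives a junction of $\D_{P_I}^\vee$, $\D_{P_{I^*}}$ and $\T_{w_Iw_0}$. For $I=\varnothing$ this is $\Rep_qT$, with the Borel categories acting by restriction to the torus, as in \cite[\S3.1]{BGJV}.

\begin{theorem}\label{thm:law}
Let $\X$ be $\D_1\boxtimes_H\D_2$ or $\widetilde\D_1\boxtimes_H\widetilde\D_2$.
\begin{enumerate}
\item[(a)] $\Phi:\X\to\D_0$ is an open restriction.
\item[(b)] $\ker\Phi$ contains the kernel of every non-zero open restriction of $\X$.
\item[(c)] $\X$ has a non-zero invertible open restriction if and only if $I=C\cap C'=J$. Any such restriction has kernel $\ker\Phi$.
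\item[(d)] If $C=H$ or $C'=H$, then $\Phi:\D_1\boxtimes_H\D_2\to\D_0$ is an equivalence.
\end{enumerate}
\end{theorem}

\subsection{Generic invertibility of parabolic defects}\label{sec:statement}

Let $\X$ be $\D^-_{J,\Pi}\boxtimes_G\D^+_{\Pi,J}$ or its redecorated version, so that $\Phi$ takes values in $\LL_J$. For $W\in\LL_J$, put $W^l=W^\circ\boxtimes\one$ and $W^r=\one\boxtimes W^\circ$. For $V\in\LL_\Pi$, write $V$ for $V^\circ\boxtimes\one\cong\one\boxtimes V^\circ$.

Let $\mu$ be dominant. The inclusion $W^-_{J,\mu}\to W^-_{\Pi,\mu}$ is a morphism in $\D^-_{J,\Pi}$. The projection $W^-_{\Pi,\mu}\to W^-_{J,\mu}$ along the other weight spaces is a morphism in $\D^+_{\Pi,J}$. Both are maps of bulk objects, so in either version of $\X$ we obtain
\begin{equation}\label{eq:amu}
a_\mu:(W^-_{J,\mu})^l\to W^-_{\Pi,\mu}\to(W^-_{J,\mu})^r,\qquad\Phi(a_\mu)=\id .
\end{equation}
As a skein, this is a strand crossing the $G$-region from one wall to the other.

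Fix a dominant $\lambda$ with $\lambda_j=0$ exactly for $j\in J$; for instance $\lambda=2\rho-2\rho_J$. Then $W^-_{J,\lambda}$ is the one-dimensional module $\kk_{-\lambda}$. Put
\[
\ell=\kk_\lambda^l\otimes\kk_{-\lambda}^r,\qquad A_\lambda=\id\otimes a_\lambda:\one\to\ell .
\]
Let $\X[A_\lambda^{-1}]$ be the full subcategory of those $M$ for which $\id\otimes A_\lambda:M\to M\otimes\ell$ is invertible. For a defect, let $\SkAlg^{int}$ denote the internal endomorphism algebra of $\one$ for the actions of the two outer regions. Then $A_\lambda$ is a homogeneous element of $\SkAlg^{int}(\X)$. When $J=I^*$, we transport this notation to the composites below by Proposition~\ref{prop:dual}.

\begin{theorem}\label{thm:main}
Let $\X$ be $\D_{P_I}^\vee\boxtimes_G\D_{P_J}$ or $\widetilde\D_{P_I}^\vee\boxtimes_G\widetilde\D_{P_J}$, and put $C=I^*\cap J$.
\begin{enumerate}
\item There is an open restriction
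\[
\Phi:\X\to\T_{w_Iw_0}\boxtimes_{I^*}\D^+_{I^*,C}\boxtimes_C\D^-_{C,J},
\]
whose kernel contains that of every non-zero open restriction of $\X$.
\item $\X$ has a non-zero invertible open restriction if and only if $J=I^*$. In that case the only one is $\Phi$, and its target is $\T_{w_Iw_0}$.
\item If $J=I^*$, then $\Phi$ restricts to an equivalence $\X[A_\lambda^{-1}]\simeq\T_{w_Iw_0}$ and induces an isomorphism
\[
\SkAlg^{int}(\X)[A_\lambda^{-1}]\cong\SkAlg^{int}(\T_{w_Iw_0}).
\]
\end{enumerate}
\end{theorem}

By excision, a digon containing a Weyl defect $\T$ between two junctions has category $\T\boxtimes_\T\T=\T$. So for $I=J=\varnothing$, $\lambda=\rho$ and generic $q$, part 3 is \cite[Thm.~3.5]{BGJV}. Our $A_\rho$ agrees with the skein used there up to a scalar, since $\Hom(\one,\ell)$ is one-dimensional by Lemma~\ref{lem:torsionfree} below.

\begin{example}
For $\mathrm{SL}_3$ we have $\{1\}^*=\{2\}$. Thus $\D_{P_{\{1\}}}^\vee$ is generically inverse to $\D_{P_{\{2\}}}$, up to a Weyl defect. Its composite with $\D_{P_{\{1\}}}$ is generically $\T_{w_Iw_0}\boxtimes\D^+_{\{2\},\varnothing}\boxtimes_\varnothing\D^-_{\varnothing,\{1\}}$, with $I=\{1\}$, which is not invertible. For $\mathrm{SL}_4$, the parabolics with blocks $(2,1,1)$ and $(1,2,1)$ share a Levi subgroup after conjugation, but their composite has no non-zero invertible open restriction.
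\end{example}

\section{Proof of generic invertibility of parabolic defects}\label{sec:proof}

\subsection{Monadic reconstruction}

Let $\UU_0,\UU_1,\UU_2$ be the algebras of the categories \eqref{eq:triple}, and put $\UU_H=\UU(H,H,H)$. The functors $X\mapsto X^\circ$ come from homomorphisms $\UU_0\to\UU_1\to\UU_H$ and $\UU_0\to\UU_2\to\UU_H$ with equal composites, which we leave implicit. Let $\OO$ be the Hopf algebra of matrix coefficients of $\LL_H$, with counit $\varepsilon$ and antipode $S$. It is a $\UU_H$-bimodule algebra via $(uau')(x)=a(u'xu)$.

Regard $\OO$ as an algebra in $\LL_H\boxtimes\LL_H^{\mop}$. By the fundamental theorem of Hopf modules, its category of right modules is $\LL_H$. Tensoring a module category with the category of modules over an algebra gives the category of modules over that algebra in it (\cite[Thm.~4.8.4.6]{Lur}; see also \cite[\S4]{BBJ}). Hence
\begin{equation}\label{eq:monadic}
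\M\boxtimes_H\M'\simeq\{\text{right $\OO$-modules in }\M\boxtimes\M'\}
\end{equation}
for any right and left $\LL_H$-module categories $\M,\M'$. The universal balanced functor is the free module functor.

The product of two comodule categories is the category of comodules over the tensor product of the coalgebras \cite{LF}. So an object of $\D_1\boxtimes_H\D_2$ is a locally finite weight $(\UU_1,\UU_2)$-bimodule $M$ with a right $\OO$-action satisfying
\[
u(ma)u'=(u_{(1)}mu'_{(1)})(u_{(2)}au'_{(2)}).
\]
The object $X\boxtimes Y$ is $X\otimes Y\otimes\OO$, where $\UU_2$ acts on $Y$ by $yu=S(u)y$. The balancing is induced by $v\otimes a\mapsto v_{(0)}\otimes v_{(1)}a$.

Write $[m]$ for the class of $m$ in $M\otimes_\OO\kk$, where $\OO$ acts on $\kk$ by $\varepsilon$. The formula
\[
u*[m]=[u_{(1)}mS^{-1}(u_{(2)})]\qquad(u\in\UU_0)
\]
is well defined, because $\varepsilon(u_{(1)}aS^{-1}(u_{(2)}))=\varepsilon(u)\varepsilon(a)$. It makes $M\otimes_\OO\kk$ an object of $\D_0$, graded by left weight minus right weight. On $X\boxtimes Y$ it gives $X^\circ\otimes Y^\circ$, with the identity balancing. Therefore
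\[
\Phi M=M\otimes_\OO\kk .
\]
The antipode axioms give, for $u\in\UU_0$,
\begin{equation}\label{eq:move}
[um]=u_{(1)}*[mu_{(2)}],\qquad[mu]=S(u_{(1)})*[u_{(2)}m].
\end{equation}

\subsection{The big cell}

Put $\UU^-=\UU(\varnothing,\varnothing,H)$ and $\UU^+=\UU(H,\varnothing,\varnothing)$. These map to $\UU_1$ and $\UU_2$, respectively. In this subsection, \emph{bimodule} means a locally finite weight $(\UU^-,\UU^+)$-bimodule. A vector is \emph{invariant} if $U_H^-$ and $U_H^+$ act on it through their counits. Every non-zero bimodule has a non-zero invariant vector.

For homogeneous functionals $f$ on $U_H^+$ and $g$ on $U_H^-$, and $\nu\in\Lambda$, define a functional on $\UU_H$ by
\[
e(f,\nu,g)(x1_\mu y)=\begin{cases}f(x)g(y),&\mu=\nu,\\0,&\mu\neq\nu,\end{cases}\qquad x\in U_H^+,\ y\in U_H^- .
\]
Let $\E$ be their span, and put $\delta_\nu=e(\varepsilon,\nu,\varepsilon)$. Under convolution, $\E$ is a bimodule algebra containing $\OO$, and evaluation at $1$ extends $\varepsilon$ to it. The $\delta_\nu$ span its invariants, and $\delta_\nu\delta_{\nu'}=\delta_{\nu+\nu'}$.

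\begin{lemma}\label{lem:ore}
$\E$ is the directed union of the $\OO\delta_\mu$ over dominant $\mu$. In particular it is a flat left $\OO$-module.
\end{lemma}
\begin{proof}
The coproduct formulas give $e(f,\nu,\varepsilon)\,e(\varepsilon,\nu',g)=e(f,\nu+\nu',g)$. They also show that $e(f,\nu,g)\delta_{\nu'}$ is a non-zero multiple of $e(f,\nu+\nu',g)$.

For dominant $\mu$, the functional $\delta_{-\mu}$ is a matrix coefficient of $W^-_{H,\mu}$. So it lies in $\OO$, and the union is directed. If all $\mu_i$ are large, then $x\mapsto x\xi$ is injective in the degree of $f$. Hence $e(f,-\mu,\varepsilon)$ has the form $u\mapsto\varphi(u\xi)$ and lies in $\OO$. Similarly, $e(\varepsilon,-\mu,g)$ has the form $u\mapsto\varphi(S(u)\eta)$ with $\eta\in W^+_{H,\mu}$, and lies in $\OO$. Thus $e(f,-2\mu,g)\in\OO$ and $e(f,\nu,g)\in\OO\delta_{\nu+2\mu}$, where $\nu+2\mu$ is dominant for large $\mu$. Each $\OO\delta_\mu$ is free of rank one.
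\end{proof}

The following is a structure theorem for Hopf modules of the kind proved in \cite{Tak}.

\begin{lemma}\label{lem:hopf}
Let $\M$ be a right $\E$-module in bimodules, and let $\M_0$ be its space of invariant vectors of right weight $0$. Then $\M_0\otimes\E\to\M$ is an isomorphism.
\end{lemma}
\begin{proof}
For a bimodule $Z$, composition with $\varepsilon$ identifies $\Hom(Z,\E)$ with the dual of $\bigoplus_\mu1_\mu Z1_\mu$. Indeed, a functional $\psi$ corresponds to the map sending $z$ to $x1_\mu y\mapsto\psi(1_\mu yzx1_\mu)$. So $\E$ is an injective bimodule. The bimodule $\M_0\otimes\E$ is a direct sum of copies of $\E$ with shifted left weights. It is injective too, as the category is locally finite.

The $\delta_\nu$ are invertible invariants of weight $(\nu,\nu)$. So the invariants of $\M$ are $\bigoplus_\nu\M_0\delta_\nu$, and our map is bijective on invariants. Its kernel has no invariants and therefore vanishes. The map then splits as a map of bimodules, and the complement vanishes for the same reason.
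\end{proof}

\begin{proposition}\label{prop:open}
The functor $\Phi:\D_1\boxtimes_H\D_2\to\D_0$ is an open restriction.
\end{proposition}
\begin{proof}
For an object $M$, put $\M=M\otimes_\OO\E$, an $\E$-module in bimodules. By Lemma~\ref{lem:hopf}, $\Phi M=\M\otimes_\E\kk\cong\M_0$ as graded spaces. The functor $M\mapsto\M_0$ is left exact by Lemma~\ref{lem:ore}, so $\Phi$ is exact. By Lemma~\ref{lem:generation}, every object of $\D_0$ is a quotient of some $\Phi M$. By Lemma~\ref{lem:criterion}, it remains to lift a subobject $N\subseteq\Phi M$.

View $N$ as a graded subspace of $\M_0$, and let $M'\subseteq M$ be the preimage of $N\otimes\E$. It is stable under $\UU^-$ and $\UU^+$. By Lemma~\ref{lem:ore}, each element of $N$ has the form $m\otimes\delta_\mu$; then $m\in M'$ and $[m]$ is that element. So $[M']=N$. Now put
\[
M''=\{m\in M:\ [\UU_1m\UU_2]\subseteq N\}.
\]
This is stable under $\UU_1$, $\UU_2$ and $\OO$, so it is a subobject of $M$, and $[M'']\subseteq N$. We claim that $M'\subseteq M''$.

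Let $m\in M'$, so that $[\UU^-m\UU^+]\subseteq N$. We have $\UU_1=U_I^+\UU^-$. For $u\in U_I^+$, the elements $u_{(2)}$ act on the right of $M$ through $\UU^+$. Since $N$ is stable under $*$, the first identity in \eqref{eq:move} gives $[\UU_1m\UU^+]\subseteq N$. Next, $\UU_2=\UU^+U_J^-$. The second identity in \eqref{eq:move}, with $u\in U_J^-$, gives $[\UU_1m\UU_2]\subseteq N$. This proves the claim, and exactness gives $\Phi M''=[M'']=N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:law}}

\begin{lemma}\label{lem:open-redec}
The functor $\Psi:\widetilde\D_1\boxtimes_H\widetilde\D_2\to\D_1\boxtimes_H\D_2$ is an open restriction.
\end{lemma}
\begin{proof}
First consider $\Psi':\widetilde\D_1\boxtimes\widetilde\D_2\to\D_1\boxtimes\D_2$. The source consists of $\mathfrak A_1\otimes\mathfrak A_2$-modules and is generated by free modules on finite-dimensional objects. The functor $\Psi'$ is fully faithful on these, and their images generate the target by Lemma~\ref{lem:generation}. Let $\mathcal Z$ be this common full subcategory.

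By the Gabriel--Popescu theorem \cite{Low}, a Grothendieck category with a small full generating subcategory $\mathcal Z$ embeds fully faithfully into linear presheaves on $\mathcal Z$, and the embedding has an exact left adjoint. Denote these adjunctions by $(\widetilde Q,\widetilde Q_*)$ for the source and $(Q,Q_*)$ for the target. We have $Q\cong\Psi'\widetilde Q$, since both sides are co-continuous and agree on $\mathcal Z$. Hence $\Psi'\cong Q\widetilde Q_*$ is left exact, and so exact. Also $Q_*\cong\widetilde Q_*\Psi'_*$, so $\Psi'_*$ is fully faithful.

Now $\Psi'$ commutes with the action of $\OO$. So the adjunction $(\Psi',\Psi'_*)$ lifts to the module categories \eqref{eq:monadic}, with the same underlying functors and counit. The lift of $\Psi'$ is $\Psi$.
\end{proof}

Together with Proposition~\ref{prop:open}, this proves (a). From now on $\X$ is either composite. It is generated by the objects $X\boxtimes Y$ with $X,Y$ bulk objects, which are compact and dualisable. We call them \emph{generators}.

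\begin{lemma}\label{lem:torsionfree}
No non-zero subobject of $\one\in\X$ is killed by $\Phi$. Consequently $\Phi$ is injective on morphisms with invertible target.
\end{lemma}
\begin{proof}
In $\D_1\boxtimes_H\D_2$ the unit is $\OO$. If $\mathfrak a\subseteq\OO$ is killed by $\Phi$, then $\varepsilon(\mathfrak a)=0$. For $a\in\mathfrak a$, $x\in\UU^+$ and $y\in\UU^-$, we get $a(xy)=\varepsilon(yax)=0$. So $a=0$.

In the redecorated case, the object underlying $\one$ is a directed union of objects of $\mathcal Z$. As $\Psi'$ is faithful on the generating subcategory $\mathcal Z$, it kills no non-zero subobject of an object of $\mathcal Z$. So $\Psi$ kills no non-zero subobject of $\one$, and the first case applies.

For the last statement, apply this to the image of a morphism, after tensoring with the inverse of its target.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}(b)--(d)]
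(b) Let $\Phi'$ be an open restriction, and suppose $\Phi'M=0$ but $\Phi M\ne0$. Some map $Z\to M$ from a generator is non-zero under $\Phi$. Its mate $f:\one\to Z^*\otimes M$ has $\Phi f\neq0$, and $\Phi f$ is injective because $\one\in\D_0$ is simple. By Lemma~\ref{lem:torsionfree}, $f$ is injective. Since $\Phi'(Z^*\otimes M)=0$, we get $\Phi'\one=0$. So the target of $\Phi'$ is zero.

(c) If $I=C\cap C'=J$, then $\D_0=\LL_I$ is the identity defect. Conversely, let $\X\to\X'$ be a non-zero invertible open restriction. By (b), $\Phi$ factors through it. By Lemma~\ref{lem:invertible}, $\LL_I\simeq\X'$, and the induced functor $\LL_I\to\D_0$ is $V\mapsto V^\circ$. This kills no non-zero object, so the two kernels agree and $\X'\simeq\D_0$. Hence $\LL_I\to\D_0\leftarrow\LL_J$ are equivalences.

For $j\in J\setminus(C\cap C')$, the operator $F_j$ vanishes on the image of $\LL_I$, but not on $(W^+_{J,\mu})^\circ$ when $\mu_j>0$. So $J=C\cap C'$. In the same way $I=C\cap C'$.

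(d) If $C=H$, the left action on an object $M$ restricts to $\UU_H$ and makes $M$ a Hopf module over $\OO$. Then $M\cong\Phi M\otimes\OO$ as a vector space, so $\ker\Phi=0$. If $C'=H$, use the right action and $\OO^{\mathrm{cop}}$.
\end{proof}

\subsection{Inverting a single skein}

Let $\X$, $\lambda$, $\ell$ and $A_\lambda$ be as at the start of Section~\ref{sec:statement}. Write $A_\lambda^n:\one\to\ell^{\otimes n}$ for the tensor power, and put
\[
b_n=A_\lambda^n\otimes\id:\ \kk_{-n\lambda}^l\otimes\kk_{n\lambda}^r\cong\ell^{\otimes(-n)}\to\one .
\]
Each $\Phi b_n$ is invertible. Call $Z\in\X$ \emph{covered} if there is a morphism $h:N^l\otimes\kk_{n\lambda}^r\to Z$ with $\Phi h$ surjective, for some $N\in\LL_J$ and $n\geq0$.

\begin{lemma}\label{lem:cover}
For finite-dimensional $W,W'\in\LL_J$ and $V\in\LL_\Pi$, the object $W^l\otimes V\otimes W'^r$ is covered.
\end{lemma}
\begin{proof}
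Composing with $b_1$ allows us to increase $n$, so finite sums of covered objects are covered. So are tensor products, since objects $X\boxtimes\one$ and $\one\boxtimes Y$ commute. If $Z$ is covered and $Z\to Z'$ becomes surjective under $\Phi$, then $Z'$ is covered. Clearly $W^l$ is covered.

For $W'^r$, Lemma~\ref{lem:generation} reduces us to Weyl modules. The object $(W^-_{J,\mu})^r$ is covered by \eqref{eq:amu}. By \eqref{eq:halftwist}, $W^+_{J,\mu}$ is generated by $\tw_J\eta$, which has weight $w_J\mu$. This vector is killed by $F_j^{(a)}$ for $a>0$ and by $E_j^{(a)}$ for $a>-(w_J\mu)_j$. For large $n$ the weight $\nu=n\lambda-w_J\mu$ is dominant. Lemma~\ref{lem:generation} then shows that $W^+_{J,\mu}$ is a quotient of $W^-_{J,\nu}\otimes\kk_{n\lambda}$. So $(W^+_{J,\mu})^r$ is covered.

Finally, let $v\in V$ be a weight vector. Lemma~\ref{lem:generation}, applied in $\D^-_{J,\Pi}$, gives a map of bulk objects $W^-_{J,\mu}\otimes W^+_{\Pi,\mu'}\to V$ sending $\xi\otimes\eta$ to $v$. The inclusion $W^+_{J,\mu'}\to W^+_{\Pi,\mu'}$ is a map of bulk objects in $\D^+_{\Pi,J}$. Together they give
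\[
(W^-_{J,\mu})^l\otimes(W^+_{J,\mu'})^r\to V
\]
in $\X$. The source is covered, and the image under $\Phi$ contains $v$. Summing over a basis shows that $V$ is covered.
\end{proof}

\begin{lemma}\label{lem:nil}
If $\Phi M=0$ and $f:\one\to M$, then $(\id_M\otimes A_\lambda^n)f=0$ for some $n$.
\end{lemma}
\begin{proof}
We have $\Phi(\ker f)=\one$, and the objects of Lemma~\ref{lem:cover} generate $\X$. So there is a morphism $g:N^l\otimes\kk_{n\lambda}^r\to\one$ with $fg=0$ and $\Phi g\ne0$. Write $\Phi g=\varphi\otimes\id$, where $\varphi:N\to\kk_{-n\lambda}$ is a non-zero, hence surjective, map in $\LL_J$. By Lemma~\ref{lem:torsionfree}, $g$ is a non-zero multiple of $b_n\circ(\varphi^l\otimes\id)$. As $\varphi^l\otimes\id$ is an epimorphism, $fb_n=0$. Tensoring on the right with $\ell^{\otimes n}$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:skein}
The essential image of $\Phi_*$ is $\X[A_\lambda^{-1}]$, and $\Phi_*\one\cong\varinjlim\ell^{\otimes n}$, with transition maps $\id\otimes A_\lambda$.
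\end{proposition}
\begin{proof}
As $\ell$ is invertible, $\Phi_*N\otimes\ell\cong\Phi_*(N\otimes\Phi\ell)$ naturally. As $\Phi A_\lambda$ is invertible, $\Phi_*N$ lies in $\X[A_\lambda^{-1}]$. Since $-\otimes\ell$ is exact, $\X[A_\lambda^{-1}]$ is closed under kernels and cokernels. It is also closed under tensoring on the left with any object.

Suppose $M\in\X[A_\lambda^{-1}]$ and $\Phi M=0$. For each generator $Z$, Lemma~\ref{lem:nil} gives $\Hom(Z,M)=\Hom(\one,Z^*\otimes M)=0$. So $M=0$. For general $M\in\X[A_\lambda^{-1}]$, this applies to the kernel and cokernel of $M\to\Phi_*\Phi M$. That map is therefore an isomorphism, which proves the first claim.

The two maps $\id\otimes A_\lambda$ and $A_\lambda\otimes\id$ from $\ell$ to $\ell\otimes\ell$ agree after precomposition with $A_\lambda$. So they agree under $\Phi$, and hence in $\X$ by Lemma~\ref{lem:torsionfree}. It follows that $\id\otimes A_\lambda$ acts on $\varinjlim\ell^{\otimes n}$ as the shift of the direct system, which is invertible. The map $\one\to\varinjlim\ell^{\otimes n}$ becomes invertible under $\Phi$, and the second claim follows.
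\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Proposition~\ref{prop:dual}, $\X$ is the composite of $\T_{w_Iw_0}$ with $\D^-_{I^*,\Pi}\boxtimes_G\D^+_{\Pi,J}$, or with its redecorated version. Composing with a Weyl defect only changes a central functor by a braided equivalence. Theorem~\ref{thm:law}(a) with $H=\Pi$ gives an open restriction onto $\T_{w_Iw_0}\boxtimes_{I^*}\D(I^*,C,J)$. Theorem~\ref{thm:law}(d) with $H=C$ gives
\[
\D(I^*,C,J)\simeq\D^+_{I^*,C}\boxtimes_C\D^-_{C,J}.
\]
Parts 1 and 2 now follow from Theorem~\ref{thm:law}(b) and (c).

The equivalence in part 3 is Proposition~\ref{prop:skein}. Since $\Phi$ is a morphism of defects, it induces an algebra map
\[
\SkAlg^{int}(\X)=\underline{\Hom}(\one,\one)\longrightarrow\SkAlg^{int}(\T_{w_Iw_0})=\underline{\Hom}(\one,\Phi_*\one).
\]
This map is injective by Lemma~\ref{lem:torsionfree}, and it sends $A_\lambda$ to a unit. The generators are compact, so by Proposition~\ref{prop:skein} the target is $\varinjlim\underline{\Hom}(\one,\ell^{\otimes n})$. Each term is a shift of $\SkAlg^{int}(\X)$ by an invertible object, and the transition maps are multiplication by $A_\lambda$. So every element of the target is a fraction whose denominator is a power of $A_\lambda$. The target is therefore the Ore localisation.
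\end{proof}

\subsection{Localisation for general surfaces}

For a decorated surface $\Sigma$, let $\mathcal Z(\Sigma)$ be its stratified factorisation homology \cite{AFT,JLSS}. For generic $q$ and redecorated walls, this is the free co-completion of the skein category \cite{BJ,BGJV}. We use only excision.

Let $\Delta$ be a finite set of disjoint, properly embedded arcs. Suppose each has a digon as a neighbourhood: it passes from an $L_I$-region through a $G$-region to an $L_{I^*}$-region, crossing walls $\D_{P_I}^\vee$ and $\D_{P_{I^*}}$, both decorated or both redecorated. The set $I$ may depend on the arc. Form $\Sigma_\Delta$ by pinching the $G$-region of each digon into a Weyl defect $\T_{w_Iw_0}$ between two junctions. The next statement extends the equivalence of categories in \cite[Cor.~4.6]{BGJV}.

\begin{corollary}\label{cor:surfaces}
There is a functor $\mathcal Z(\Sigma)\to\mathcal Z(\Sigma_\Delta)$ with fully faithful right adjoint. It is the universal co-continuous functor inverting the morphisms obtained by inserting $A_\lambda$ along the arcs of $\Delta$.
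\end{corollary}
\begin{proof}
We may treat one arc at a time. Cutting along it gives an $\X$-bimodule category $\M$. Put $\T=\T_{w_Iw_0}$. Excision gives
\[
\mathcal Z(\Sigma)\simeq\M\boxtimes_{\X\boxtimes\X^{\mop}}\X,\qquad\mathcal Z(\Sigma_\Delta)\simeq\M\boxtimes_{\X\boxtimes\X^{\mop}}\T .
\]
By Lemma~\ref{lem:torsionfree}, the dual of $A_\lambda$ is a non-zero multiple of $b_1$. Hence $\X[A_\lambda^{-1}]$ consists of the objects that are local for the morphisms $\id_Z\otimes A_\lambda$, with $Z$ a generator. By Proposition~\ref{prop:skein}, $\Phi:\X\to\T$ is the localisation at these morphisms. The universal property of the balanced product now identifies $\mathcal Z(\Sigma_\Delta)$ with the localisation of $\mathcal Z(\Sigma)$ at the morphisms $\id_m\boxtimes(\id_Z\otimes A_\lambda)$, for $m\in\M$. It suffices to let $m$ range over a set generating $\M$ under colimits, and the localisation of a presentable category at a set of morphisms is reflective.
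\end{proof}

\end{document}
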